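\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\aff}{aff}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Luk}{\textup{\L}}
\newcommand{\lex}{\times_{\rm lex}}

\title[Admissible rules of basic logic]{Rational polyhedra and the admissible rules\\ of H\'ajek's basic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rule is \emph{admissible} in a logic if every substitution that turns its premises into theorems turns one of its conclusions into a theorem. H\'ajek's \emph{basic logic} BL is the logic of all continuous t-norms.

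We prove that admissibility in BL is decidable, and that so is admissibility in every finitely axiomatisable extension of BL. For a consistent extension of this kind, the problem is PSPACE-complete if the standard MV-algebra is a component of one of its totally ordered models, and coNP-complete otherwise. We also construct a decidable extension with undecidable admissibility, and we characterise the finitely generated projective BL-algebras.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{BL-algebra} is a bounded commutative integral residuated lattice satisfying $x\wedge y=x\cdot(x\to y)$ and $(x\to y)\vee(y\to x)=1$. These algebras are the models of H\'ajek's basic logic BL \cite{Ha}, whose (axiomatic) extensions include \L ukasiewicz, G\"odel and product logic. Given an extension $L$, a \emph{unifier} of a formula is a substitution that turns it into a theorem of $L$. A rule $\varphi/\psi_1,\dots,\psi_k$, with $k\geq1$, is \emph{admissible} in $L$ if every unifier of $\varphi$ is a unifier of some $\psi_j$. Several premises can be replaced by their product. Deciding admissibility amounts to deciding the universal theory of the free $L$-algebra on countably many generators.

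In G\"odel and product logic every admissible single-conclusion rule is derivable, but this fails in BL and in \L ukasiewicz logic (see Cintula and Metcalfe \cite{CiMe}). For the latter, the decision problem was solved by Je\v r\'abek. A formula $\varphi$ in $n$ variables defines a function on $[0,1]^n$, and $P_\varphi=\varphi^{-1}(1)$ is a rational polyhedron. A polytope is \emph{anchored} if its affine hull contains an integer point. We write $P^\sharp$ for the union of all anchored rational polytopes contained in $P$.

\begin{theorem}[\cite{Je10,Je13}]\label{Thm:Jerabek}
A rule $\varphi/\psi$ is admissible in \L ukasiewicz logic if and only if $P_\psi$ includes every connected component of $P_\varphi^\sharp$ that contains a vertex of the cube. Deciding this is PSPACE-complete.
\end{theorem}

Bases for the admissible rules of the proper extensions of \L ukasiewicz logic were found by Gispert \cite{Gi17}. For BL, whose set of theorems is coNP-complete \cite{BHMV}, the decidability of admissibility has, to our knowledge, remained open.

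We solve this problem for BL and all its finitely axiomatisable extensions. Theorem~\ref{Thm:Main} gives a single algorithm that takes the axioms as part of its input, and determines the complexity of admissibility in each of these logics. In particular, the problem is PSPACE-complete for BL, and Corollary~\ref{Cor:tnorm} settles it for the logic of each continuous t-norm. Finite axiomatisability cannot be weakened to decidability (Theorem~\ref{Thm:Sharp}). Finally, Theorem~\ref{Thm:Projective} characterises the finitely generated projective BL-algebras. Earlier characterisations cover MV-algebras \cite{Ca}, Wajsberg hoops \cite{Ug}, and locally finite varieties of BL-algebras \cite{AU}.

The geometric idea comes from Cabrer's description of projective unital $\ell$-groups \cite{Ca}: to construct a map with integer coefficients into a polyhedron, factor it through a contractible abstract complex whose vertices are weighted by the denominators of their images. We apply it to polyhedra that need not be contractible (Lemma~\ref{Lem:Unfold}). The possible \emph{images} of cubes under such maps were already known \cite{Je10,Ca15}, but for extensions of BL this is not enough. The axioms may restrict what lies above a component of a model according to which fractions that component contains. We must therefore reach a given point from a point with coordinates in the \emph{same} algebra, and the weighted complex allows us to do so.

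\section{BL-chains}

\subsection{Ordinal sums and residuals}

Formulas, or \emph{terms}, are built from variables, $0$ and $1$ by $\cdot$ and $\to$; the connectives $\neg,\wedge,\vee,\leftrightarrow$ are the usual abbreviations. We write $C\models t$ if $t=1$ is an identity of $C$. The letters $I,I'$ denote finite sets of variables, and $\one=(1,\dots,1)$. A \emph{substitution from $I$ to $I'$} is a family $\sigma=(\sigma_x)_{x\in I}$ of terms in the variables $I'$. It induces maps $\sigma\colon C^{I'}\to C^I$, and $t\circ\sigma$ is the result of applying it to $t$.

Let $G$ be a totally ordered abelian group with strong unit $1$, and let $\st\colon G\to\R$ be the order-preserving homomorphism with $\st(1)=1$. The algebra $\Gamma(G,1)$ is the interval $0\leq g\leq 1$ with
\[
x\cdot y=\max(0,x+y-1),\qquad x\to y=\min(1,1-x+y).
\]
It satisfies $(x\to y)\to y=\max(x,y)$. Examples are $[0,1]=\Gamma(\R,1)$ and $\Luk_d=\{0,1/d,\dots,1\}$. A \emph{Wajsberg chain} $H$ is either an algebra $\Gamma(G,1)$, and is then called \emph{bounded}, or the $0$-free subreduct $\{g\mid\st(g)=1\}$ of $\Gamma(G,1)$, where $G=\Z\lex G_0$, $G_0\neq0$, and the unit is $(1,0)$. In both cases we call $G$ the group of $H$, and
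\begin{equation}\label{Eq:H}
H=\{g\in\Gamma(G,1)\mid \st(g)\in\st(H)\}.
\end{equation}
The set $\st(H)$ is $\{1\}$, or some $\Luk_d$, or dense in $[0,1]$.

In the \emph{ordinal sum} $H\oplus K$ the summands share only $1$ and keep their operations, while for $x\in H\setminus\{1\}$ and $y\in K$ we have $x\to y=1$ and $x\cdot y=y\to x=x$. By a \emph{chain} we mean a finite ordinal sum of Wajsberg chains, its \emph{components}; the empty sum is $\{1\}$.

\begin{theorem}[\cite{AM}]
Every chain with bounded first component is a BL-algebra, and every nontrivial finitely generated totally ordered BL-algebra is isomorphic to such a chain.
\end{theorem}

We treat two cases in parallel. In the \emph{bounded case} all terms are allowed, and chains must have a bounded first component. In the \emph{positive case} terms must be $0$-free, and all chains are allowed. Given a finite set $\Sigma$ of terms, a \emph{$\Sigma$-unifier} of $\varphi$ is a substitution $\sigma$ such that $\varphi\circ\sigma$ holds in all chains satisfying $\Sigma$. BL-algebras are subdirect products of totally ordered ones, so in the bounded case these are the unifiers in the logic $\mathrm{BL}+\Sigma$.

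Let $H$ be a Wajsberg chain and $K$ any chain. For $a\in H^I$ put $J(a)=\{x\in I\mid a_x=1\}$. We write the points of $(H\oplus K)^I$ as pairs $(a,u)$ with $a\in H^I$ and $u\in K^{J(a)}$: the coordinate at $x$ is $u_x$ if $x\in J(a)$, and $a_x$ otherwise. When $t(a)=1$, the \emph{residual} $t^a$ is the $0$-free term in the variables $J(a)$ defined by
\[
x^a=x,\quad 1^a=1,\quad (s\cdot r)^a=s^a\cdot r^a,\quad
(s\to r)^a=\begin{cases}s^a\to r^a&\text{if }s(a)=1,\\ 1&\text{otherwise.}\end{cases}
\]
Thus $t^a$ arises from $t$ by replacing some subterms by $1$, and $t^{\one}=t$ if $t$ is $0$-free. Induction on $t$ gives
\begin{equation}\label{Eq:Residual}
t(a,u)=\begin{cases}t(a)&\text{if }t(a)<1,\\ t^a(u)&\text{if }t(a)=1.\end{cases}
\end{equation}
For a set $T$ of terms, the \emph{$T$-pattern} of $a$ is $\{s\in T\mid s(a)=1\}$. It determines $t^a$ whenever $T$ contains the subterms of $t$.

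If $H\models\Sigma$, let $\Sigma/H$ be the finite set of all residuals $\alpha^a$, where $\alpha\in\Sigma$ and $a$ assigns values in $H$ to the variables of $\alpha$. By \eqref{Eq:Residual},
\begin{equation}\label{Eq:Quotient}
H\oplus K\models\Sigma\quad\text{if and only if}\quad H\models\Sigma\text{ and }K\models\Sigma/H.
\end{equation}

In the positive case every term has value $1$ at $\one$. At any other point we may discard the initial components that contain no coordinate smaller than $1$. Hence, to verify a $0$-free identity in all chains satisfying $\Sigma$, it suffices to consider points $(a,u)$ with $a\neq\one$.

\subsection{Constructing terms}

The first lemma is an effective form of a result of Aglian\`o and Panti \cite{AP}.

\begin{lemma}\label{Lem:Positive}
If $t(\one)=1$, then $t$ is equivalent over $[0,1]$ to a $0$-free term. When repeated subterms are shared, this term is computable in polynomial time.
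\end{lemma}

\begin{proof}
Every term can be rewritten as $h$ or $\neg h$ with $h$ a $0$-free term, using $0=\neg1$ and
\begin{gather*}
h\cdot\neg g=\neg(h\to g),\qquad h\to\neg g=\neg(h\cdot g),\qquad \neg h\to\neg g=g\to h,\\
\neg h\to g=(h\to h\cdot g)\to g,\qquad \neg h\cdot\neg g=\neg((h\to h\cdot g)\to g).
\end{gather*}
The form $\neg h$ has value $0$ at $\one$.
\end{proof}

The second lemma prescribes residuals independently on different patterns. It is a variant of the construction behind Aguzzoli and Bova's description of free BL-algebras \cite{AB}.

\begin{lemma}\label{Lem:Glue}
Let $f$ be a substitution from $I$ to $I'$, and $T$ a finite set of terms in the variables $I'$ that contains $I'$ and every $f_x$. Let $\pi_1,\dots,\pi_k$ be distinct $T$-patterns, and let $\tau_j$ be a $0$-free substitution from $\{x\mid f_x\in\pi_j\}$ to $I'\cap\pi_j$. Then there is a substitution $\sigma$ from $I$ to $I'$ such that
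\[
\sigma(b,u)=\begin{cases}(f(b),\tau_j(u))&\text{if $b$ has pattern $\pi_j$},\\
(f(b),\one)&\text{if $b$ has none of these patterns},\end{cases}
\]
for all $H,K$ and all $(b,u)\in(H\oplus K)^{I'}$, provided that $b\neq\one$ in the positive case.
\end{lemma}

\begin{proof}
Let $m$ be $0$ in the bounded case, and the product of all variables of $I'$ in the positive case. For a term $t$ put
\begin{equation}\label{Eq:Bar}
\overline t=(t\to t\cdot m)\to t\cdot m.
\end{equation}
At the points considered, $m$ takes a value in $H\setminus\{1\}$. If $t(b)<1$, then $\overline t$ has value $\max(t(b),t(b)\cdot m(b))=t(b)$. If $t(b)=1$, it has value $m(b)\to m(b)=1$. So $\overline t(b,u)=t(b)$ always.

Let $r=(\tau_j)_x$. The term $\overline r\to r$ takes its values in $K$, and equals $r(u)$ when $b$ has pattern $\pi_j$. Now let $s$ be any term with values in $K$, and let $g\in T$. The terms $\overline g\to s$ and $(\overline g\to s)\to s$ equal, respectively, $s$ and $1$ if $g(b)=1$, and $1$ and $s$ if $g(b)<1$. Starting from $\overline r\to r$, apply the first operation for each $g\in\pi_j$ and the second for each $g\in T\setminus\pi_j$. The resulting term $s_{j,x}$ equals $r(u)$ if $b$ has pattern $\pi_j$, and $1$ otherwise. Let $\sigma_x$ be the product of $\overline{f_x}$ and all $s_{j,x}$ with $f_x\in\pi_j$.
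\end{proof}

\section{Rational polyhedra and their points in Wajsberg chains}

\subsection{$\Z$-maps and anchored polytopes}

Our reference for this subsection is \cite{Mu}. A \emph{rational polyhedron} is a finite union of simplexes with rational vertices. A \emph{$\Z$-map} is a continuous map with finitely many affine pieces, all with integer coefficients. By McNaughton's theorem, the $\Z$-maps between cubes are the maps induced by substitutions. By Lemma~\ref{Lem:Positive}, those sending $\one$ to $\one$ are induced by $0$-free substitutions. The rational polyhedra in a cube are exactly the sets $P_\varphi$, and a $\Z$-map from such a polyhedron into another cube extends to a $\Z$-map between the cubes.

Let $\den(v)$ be the least common denominator of the coordinates of a rational point $v$. A rational simplex is \emph{regular} if the vectors $\den(v)(v,1)$, for $v$ a vertex, extend to a basis of the integer lattice. It is \emph{strongly regular} if, in addition, the numbers $\den(v)$ have greatest common divisor $1$. For a regular simplex these vectors generate all integer points in their linear span, so it is strongly regular exactly when it is anchored. Every rational polyhedron has a triangulation by regular simplexes. Such a \emph{regular triangulation} is \emph{strongly regular} if its maximal simplexes are.

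\begin{lemma}[{\cite[Lemma 3.7]{Mu}}]\label{Lem:Den}
A map that is affine on each simplex of a regular triangulation is a $\Z$-map if and only if it sends each vertex $v$ to a rational point whose denominator divides $\den(v)$.
\end{lemma}

A rational polyhedron $P\subseteq[0,1]^I$ is a \emph{$\Z$-retract} if some $\Z$-map $[0,1]^I\to P$ fixes $P$ pointwise.

\begin{theorem}[{\cite[Theorem 4.7]{Ca}}]\label{Thm:Cabrer}
A rational polyhedron in $[0,1]^I$ is a $\Z$-retract if and only if it is contractible, contains a vertex of the cube, and has a strongly regular triangulation.
\end{theorem}

\begin{lemma}[cf.\ \cite{Je10}]\label{Lem:Sharp}
If $P$ is the union of rational polytopes $E_1,\dots,E_r$, then $P^\sharp$ is the union of the anchored $E_i$. Every regular triangulation of a connected component of $P^\sharp$ is strongly regular.
\end{lemma}

\begin{proof}
An anchored polytope $E\subseteq P$ is covered by those $E_i$ for which $\dim(E\cap E_i)=\dim E$. Their affine hulls contain $\aff E$, so they are anchored. If $Q$ is a component of $P^\sharp$, then $Q^\sharp=Q$. Hence the anchored simplexes of a regular triangulation of $Q$ cover $Q$, and so include all maximal simplexes.
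\end{proof}

\subsection{Weighted complexes and extension of $\Z$-maps}

The next proof adapts Part~2 of the proof of \cite[Theorem 4.7]{Ca}. We first cut the polyhedron apart so as to obtain a contractible complex.

\begin{lemma}\label{Lem:Unfold}
Let $Q\subseteq[0,1]^I$ be a connected rational polyhedron that contains a vertex of the cube and has a strongly regular triangulation $\Delta$. Let $X_1,\dots,X_k\subseteq[0,1]^{I'}$ be pairwise disjoint rational polyhedra, and let $g_j$ be a $\Z$-map from $X_j$ into a simplex of $\Delta$. Then some $\Z$-map $f\colon[0,1]^{I'}\to Q$ extends all the $g_j$.
\end{lemma}

\begin{proof}
Since $Q$ is connected, the maximal simplexes $S_1,\dots,S_r$ of $\Delta$ can be listed so that each $S_i$, $i>1$, shares a vertex $v_i$ with an earlier $S_{p(i)}$. Take disjoint abstract copies of the $S_i$ and, for each $i>1$, identify the copies of $v_i$ in $S_i$ and $S_{p(i)}$. Let $V$ be the vertex set of the resulting complex, and give $w\in V$ the weight $\omega(w)=\den(v)$, where $v$ is the vertex of $\Delta$ that $w$ copies. Realise the complex as a polyhedron $R\subseteq[0,1]^V$ by placing $w$ at $e_w/\omega(w)$, where $e_w$ is the standard basis vector.

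The copies $R_1,\dots,R_r\subseteq R$ of the $S_i$ are strongly regular. Each is attached to the union of the earlier ones at a single point, so $R$ is contractible. A vertex of the cube lying in $Q$ is a vertex of $\Delta$, so some $w$ has weight $1$. Theorem~\ref{Thm:Cabrer} (or its collapsible case \cite[Theorem 5.1]{CM}) gives a $\Z$-map $\nu\colon[0,1]^V\to R$ fixing $R$.

By Lemma~\ref{Lem:Den}, the simplicial map $\mu\colon R\to Q$ sending each copy to its original is a $\Z$-map, and so is the inverse $\xi_i\colon S_i\to R_i$ of its restriction to $R_i$. Choose $i(j)$ with $g_j(X_j)\subseteq S_{i(j)}$. As the $X_j$ are disjoint, the maps $\xi_{i(j)}\circ g_j$ have a common extension to a $\Z$-map $h\colon[0,1]^{I'}\to[0,1]^V$. Put $f=\mu\circ\nu\circ h$.
\end{proof}

\begin{lemma}\label{Lem:Local}
Let $E\subseteq\R^I$ be an anchored rational polytope and $p\in E$ a rational point. There is a $\Z$-map $\rho\colon\R^I\to\R^I$ that fixes $E$ pointwise and sends a neighbourhood of $p$ into $E$.
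\end{lemma}

\begin{proof}
The integer vectors parallel to $E$ form a direct summand of $\Z^I$, and $\aff E$ contains an integer point. So there is an affine projection $\lambda$ onto $\aff E$ with integer coefficients. Let $\ell_1,\dots,\ell_s\geq0$ be the facet inequalities of $E$ that are tight at $p$, written with integer coefficients. Let $v$ be an integer vector pointing from $p$ into the relative interior of $E$. The linear part of each $\ell_i$ is at least $1$ at $v$. Therefore
\[
\rho(y)=\lambda(y)+\max\bigl(0,-\ell_1(\lambda(y)),\dots,-\ell_s(\lambda(y))\bigr)\,v
\]
lies in $\aff E$ and satisfies every $\ell_i\geq0$. The map $\rho$ fixes $E$, so for $y$ near $p$ the point $\rho(y)$ also satisfies the other facet inequalities.
\end{proof}

\subsection{Cells and test chains}\label{Sub:Cells}

Let $H$ be a Wajsberg chain with group $G$. The ordered $\Q$-vector spaces $G\otimes\Q$ and $\R$, with the constant $1$, are elementarily equivalent. Hence the statement $a\in X$ makes sense for $a\in H^I$ and any set $X$ defined by a Boolean combination of rational linear inequalities. Inclusions between such sets, and identities between $\Z$-maps on them, remain true for these points. We use this without further mention, and say that $H$ \emph{meets} $X$ if some $a\in H^I$ lies in $X$.

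A \emph{cell} is a nonempty subset $X$ of a cube defined by finitely many rational linear equations and strict inequalities. Let $e(X)$ be the least denominator of a rational point of $\aff X$.

Given finitely many terms in the variables $I$, record at each point of $[0,1]^I$ the signs ($-$, $0$ or $+$) of $x$ and $1-x$ for $x\in I$, of $s+r-1$ for each subterm $s\cdot r$, and of $s-r$ for each subterm $s\to r$. Once the signs are fixed, every subterm becomes an affine form with integer coefficients, computable in polynomial time. So the points with given signs form a cell, if there are any. We call these the \emph{sign cells} of the terms. The closure of a sign cell consists of the points whose signs are obtained by changing some of its signs to $0$. It is thus a union of sign cells, and every subterm is affine on it. An affine function that attains its maximum on a cell is constant there, so on a sign cell the pattern of the variables and subterms is constant. The closures of the full-dimensional sign cells cover the cube.

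The next three results are geometric versions of facts from Komori's classification of varieties of MV-algebras \cite{Ko} and Gispert's study of universal classes of MV-chains \cite{Gi02}.

\begin{lemma}\label{Lem:Meet}
Let $X\subseteq[0,1]^I$ be a cell and $H$ a Wajsberg chain with group $G$.
\begin{itemize}
\item[(i)] If $H$ meets $X$, then $1/e(X)\in G$ and $\cl X$ contains a point of $\st(H)^I$.
\item[(ii)] The converse holds if $H$ is infinite. If $\st(H)$ is dense, the condition $1/e(X)\in G$ suffices.
\item[(iii)] One can compute $N(X)$ such that $\Luk_d$ meets $X$ whenever $d\geq N(X)$ and $e(X)\mid d$.
\end{itemize}
\end{lemma}

\begin{proof}
In coordinates given by a suitable basis of $\Z^I$, the space $\aff X$ has equations $y_1=r_1,\dots,y_l=r_l$, and the other coordinates are free. Then $e(X)$ is the least common denominator of the $r_i$, and $G$ contains all $r_i$ if and only if it contains $1/e(X)$. Also, $a\in X$ implies $\st(a)\in\cl X$. This proves (i). For (iii), choose $N(X)$ so that $X$ contains a box of side $1/N(X)$ in the free coordinates.

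For (ii), assume $1/e(X)\in G$. Lifting the free coordinates, we can write every $q\in\st(G)^I\cap\aff X$ as $\st(q')$ with $q'\in G^I$ in $\aff X$. If $\st(H)$ is dense, we may take $q\in X$, and then $q'\in X$. Otherwise let $q\in\st(H)^I\cap\cl X$; this is a rational point. As $H$ is infinite, there is $\varepsilon>0$ in $G$ with $\st(\varepsilon)=0$, and we may choose it to bound all coordinates of $q'-q$ in absolute value. Let $v$ be an integer vector pointing from $q$ into $X$, and put $a=q'+M\varepsilon v$ for a positive integer $M$. Consider a strict inequality $\ell>0$ in the definition of $X$, with linear part $\ell_0$. If $\ell(q)>0$, then $\ell(a)>0$. If $\ell(q)=0$, then $\ell_0(v)>0$ and $\ell(a)=\ell_0(q'-q)+M\varepsilon\ell_0(v)$ is positive for large $M$. So $a\in X$ for large $M$, and $a\in H^I$ by \eqref{Eq:H}.
\end{proof}

\begin{corollary}\label{Cor:Germ}
Let $H$ be an infinite Wajsberg chain with $H\models t$. Let $X$ be a full-dimensional sign cell of a set of terms containing $t$. If $\cl X$ contains a point of $\st(H)^I$, then $t=1$ on $\cl X$.
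\end{corollary}

\begin{proof}
Here $e(X)=1$, so $H$ meets $X$. Patterns are constant on $X$, and $t$ is continuous.
\end{proof}

Let $\mathcal X$ be a finite family of cells. Let $D$ be a common multiple of the $e(X)$, and $N\geq2$ an upper bound for the $N(X)$, $X\in\mathcal X$. Call $H$ \emph{small} if $\st(H)\subseteq\Luk_d$ for some $d<N$, and \emph{large} otherwise. The \emph{test chains} for $\mathcal X$ are the following finitely many Wajsberg chains:
\begin{itemize}
\item $\Luk_d$, for $d<N$;
\item $\Lambda_{d,o}=\Gamma(\Z\lex\Z,(d,o))$, for $d<N$ and $o\mid d$;
\item the unbounded Wajsberg chain with $G_0=\Z$;
\item $Q_o=\{q\in\Q\cap[0,1]\mid \gcd(\den(q),D)\text{ divides }o\}$, for $o\mid D$.
\end{itemize}
The denominators allowed in $Q_o$ are closed under divisors and least common multiples, and include all large primes. So $Q_o$ is a dense subalgebra of $[0,1]$.

\begin{lemma}\label{Lem:Test}
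A large Wajsberg chain meets every full-dimensional member of $\mathcal X$. For every Wajsberg chain $H$ there is a test chain $H'$ such that
\begin{itemize}
\item[(i)] $H$ and $H'$ meet the same members of $\mathcal X$;
\item[(ii)] $H'$ meets every cell, in any cube, that $H$ meets;
\item[(iii)] $H'$ is bounded if and only if $H$ is, and if $H$ is small then $H'=H$ or both are infinite.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{Lem:Meet}. Let $H$ be large and $X\in\mathcal X$. If $1/e(X)\in G$, then $\st(H)$ meets $X$, and hence so does $H$. Thus $H$ meets $X$ if and only if $1/e(X)\in G$, which gives the first assertion. Let $o$ be the largest divisor of $D$ with $1/o\in G$, and put $H'=Q_o$. If $1/e\in G$, then $\gcd(e,D)\mid o$, and the converse holds for $e\mid D$. This proves (i) and (ii).

Let $H$ be small. If it is finite, take $H'=H$, and if it is unbounded, take the unbounded test chain. Otherwise $\st(H)=\Luk_d$ with $d<N$, and $G\cap\Q=\frac1o\Z$ with $o\mid d$; take $H'=\Lambda_{d,o}$. In the last two cases $H$ and $H'$ are infinite, $\st(H)=\st(H')$, and their groups contain the same rationals. So they meet the same cells.
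\end{proof}

\section{Admissible rules}

\subsection{Attainable points}

Fix a finite set $\Sigma$ of terms and a term $\varphi$ in the variables $I$. Throughout, $k\geq1$, and $k=1$ in the positive case. We first study unifiers on a single component.

\begin{definition}
A \emph{weak $\Sigma$-unifier} of $\varphi$ is a substitution $f$, from $I$ to some $I'$, such that $\varphi\circ f$ holds in every one-component chain satisfying $\Sigma$. Let $H_1,\dots,H_k$ be such chains and $a_j\in H_j^I$. The family $(H_j,a_j)_{j\leq k}$ is \emph{attainable} if there are a weak $\Sigma$-unifier $f$ of $\varphi$ and points $b_j\in H_j^{I'}$ with $f(b_j)=a_j$ for all $j$.
\end{definition}

Call $\Sigma$ \emph{full} if $[0,1]\models\Sigma$. By Lemma~\ref{Lem:Test} and continuity, if $\mathcal X$ contains the sign cells of each member of $\Sigma$, then
\begin{equation}\label{Eq:Large}
\text{$\Sigma$ is full whenever some large Wajsberg chain satisfies it.}
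\end{equation}
A Wajsberg chain satisfying $\Sigma$ is \emph{isolated} if it is some $\Luk_d$ with $\Lambda_{d,d}\not\models\Sigma$. Note that $\Luk_d$ is a subalgebra of $\Lambda_{d,d}$. A \emph{base point} is any vertex of the cube in the bounded case, and the vertex $\one$ in the positive case.

\begin{theorem}\label{Thm:Attain}
Let $P=P_\varphi$, and let $H_j$ and $a_j$ be as above.
\begin{itemize}
\item[(a)] If $\Sigma$ is full, the family is attainable if and only if all $a_j$ lie in one connected component of $P^\sharp$ that contains a base point.
\item[(b)] If $\Sigma$ is not full, the family is attainable if and only if $P$ contains a base point, every $a_j$ lies in $P$, and $a_j$ lies in $P^\sharp$ whenever $H_j$ is not isolated.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $f$ and the $b_j$ be given. Then $f(\one)$ is a base point in $P$. Consider the full-dimensional sign cells $X$ of the terms $\varphi\circ f$ and $f_x$, $x\in I$. On $\cl X$ the map $f$ is affine with integer coefficients, so $f(\cl X)$ is an anchored polytope.

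If $\Sigma$ is full, $f$ maps the whole cube into $P$, hence into $P^\sharp$, and its image is connected. This gives (a). For (b), suppose $H_j$ is not isolated. Then it is a subalgebra of an infinite Wajsberg chain satisfying $\Sigma$, and therefore $\varphi\circ f$. Choose $X$ with $b_j\in\cl X$. Then $\st(b_j)\in\cl X$, so $f(\cl X)\subseteq P$ by Corollary~\ref{Cor:Germ}. Thus $a_j\in P^\sharp$.

\smallskip
\emph{Sufficiency.} Let $I'$ consist of $I$ and $k$ new variables, and let $\mathrm{pr}$ be the projection onto the coordinates in $I$. Define $c_j\in H_j^k$ as follows. Its $j$th entry is $(d-1)/d$ if $H_j=\Luk_d$, is $0$ if $H_j$ is infinite and bounded, and is $1$ if $H_j$ is unbounded. Its other entries are $1$. The $c_j$ are distinct rational points, because $k=1$ if an unbounded chain occurs. Put $b_j=(a_j,c_j)$.

(a) Let $Q$ be the given component. By Lemma~\ref{Lem:Sharp} it has a strongly regular triangulation; let $S_j$ be a simplex of it containing $a_j$. Apply Lemma~\ref{Lem:Unfold} to the sets $X_j=S_j\times\{c_j\}$ and the maps $g_j=\mathrm{pr}$. In the positive case, if $\one\notin X_1$, add the set $\{\one\}$ and the map $\one\mapsto\one$. We obtain a $\Z$-map $f\colon[0,1]^{I'}\to P$ with $f(b_j)=a_j$, and with $f(\one)=\one$ in the positive case. A substitution inducing it is a weak $\Sigma$-unifier.

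(b) By \eqref{Eq:Large} there is a finite set $F\ni\one$ of rational points of $[0,1]^{I'}$ that contains $\st(b)$ whenever $b\in H^{I'}$ and $H\models\Sigma$. The points $p_j=\st(b_j)$ are distinct members of $F$. Let $z\in P$ be a base point. If $H_j$ is not isolated, choose an anchored rational polytope $E_j\subseteq P$ containing $a_j$, and let $\rho_j$ be given by Lemma~\ref{Lem:Local} for $E_j$ and $\st(a_j)$. Take pairwise disjoint closed rational boxes $U_p$, $p\in F$, each a neighbourhood of $p$ in the cube. Define $f$ on $U_p$ by
\[
f=\begin{cases}
\mathrm{pr}&\text{if $p=p_j$ and $H_j$ is isolated},\\
\rho_j\circ\mathrm{pr}&\text{if $p=p_j$ and $H_j$ is not isolated},\\
z&\text{otherwise}.
\end{cases}
\]
The boxes can be taken so small that $f(U_p)\subseteq E_j$ in the second case. Extend $f$ to a $\Z$-map between the cubes. Then $f(b_j)=a_j$. In the positive case $f(\one)=\one$, whichever of the three clauses applies to $p=\one$.

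Let $H\models\Sigma$ and $b\in H^{I'}$. We must show that $f(b)\in P$. As $b\in U_{\st(b)}$, this is clear unless $\st(b)=p_j$ with $H_j=\Luk_d$ isolated. In that case $(d-1)/d\in\st(H)$, so $H$ is bounded and $\Luk_d\subseteq\st(H)$. Suppose $H$ is infinite, and let $\alpha\in\Sigma$. Any tuple $c$ from $\Lambda_{d,d}$ lies in the closure of a full-dimensional sign cell of $\alpha$. This closure contains $\st(c)$, so $\alpha(c)=1$ by Corollary~\ref{Cor:Germ}. Then $\Lambda_{d,d}\models\Sigma$, a contradiction. Hence $H$ is finite, $b=\st(b)=b_j$, and $f(b)=a_j\in P$.
\end{proof}

\subsection{A criterion for admissibility}

A \emph{position} is a triple $(\Sigma,\varphi,\psi)$, where $\varphi$ and $\psi$ are terms in a specified set $I$ of variables, taken in the bounded or in the positive case. A \emph{move} from it is a pair $(H,a)$ that is attainable for $\Sigma$ and $\varphi$. The move is \emph{final} if $\psi(a)<1$. Otherwise it leads to the positive position $(\Sigma/H,\varphi^a,\psi^a)$ in the variables $J(a)$. A \emph{refutation} of a position is a finite sequence of successive moves that starts there and ends with a final move.

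\begin{theorem}\label{Thm:Criterion}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] some $\Sigma$-unifier of $\varphi$ is a $\Sigma$-unifier of none of $\psi_1,\dots,\psi_k$;
\item[(b)] there is an attainable family $(H_j,a_j)_{j\leq k}$ in which each $(H_j,a_j)$ is the first move of a refutation of $(\Sigma,\varphi,\psi_j)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $\sigma$ be such a unifier, and let $\psi_j\circ\sigma$ fail at a point $(b_j,u_j)$ of a chain $H_j\oplus K_j\models\Sigma$. We use induction on the largest number of components of these chains. Put $a_j=\sigma(b_j)$. Since $\sigma$ is a weak $\Sigma$-unifier, the family $(H_j,a_j)_j$ is attainable.

Suppose $(H_j,a_j)$ is not final. Let $\tau$ be the substitution formed by the residuals $(\sigma_x)^{b_j}$, $x\in J(a_j)$. For every chain $K\models\Sigma/H_j$ and every $u\in K^{J(b_j)}$ we have $\sigma(b_j,u)=(a_j,\tau(u))$. By \eqref{Eq:Residual} and \eqref{Eq:Quotient},
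\[
\varphi^{a_j}(\tau(u))=\varphi(\sigma(b_j,u))=1.
\]
So $\tau$ is a $(\Sigma/H_j)$-unifier of $\varphi^{a_j}$. In the same way, $\psi_j^{a_j}\circ\tau$ fails at $u_j$ in $K_j\models\Sigma/H_j$. By induction, $(\Sigma/H_j,\varphi^{a_j},\psi_j^{a_j})$ has a refutation.

\smallskip
(b)$\Rightarrow$(a). We use induction on the largest length of the refutations. For each $j$ we choose a $(\Sigma/H_j)$-unifier $\tau_j$ of $\varphi^{a_j}$, a chain $K_j\models\Sigma/H_j$ and a tuple $u_j$ from $K_j$. If the $j$th move is final, $\tau_j$ sends every variable to $1$ and $K_j=\{1\}$. If it is not final, the induction hypothesis lets us choose them with $\psi_j^{a_j}(\tau_j(u_j))<1$.

Let $f$, from $I$ to $I'$, and $b_j\in H_j^{I'}$ witness attainability. For each $j$ we add to $I'$ the following new variables, on which $f$ does not depend:
\begin{itemize}
\item[(i)] the variables of the terms of $\tau_j$, suitably renamed, with value $1$ in $b_j$;
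\item[(ii)] one variable with a value smaller than $1$ in $b_j$;
\item[(iii)] for each member of $\Sigma/H_j$, written as $\alpha^c$ with $\alpha\in\Sigma$ and $c$ a tuple from $H_j$, the variables of a new copy of $\alpha$, with values $c$ in $b_j$.
\end{itemize}
All these variables get the value $1$ in $b_i$ for $i\neq j$. Let $T$ consist of the variables of the enlarged $I'$, the terms $f_x$, the terms $s\circ f$ for $s$ a subterm of $\varphi$, and the subterms of the copies in (iii). Let $\pi_j$ be the $T$-pattern of $b_j$. These patterns are distinct by (ii). Moreover, if $H\models\Sigma$ and $b\in H^{I'}$ has pattern $\pi_j$, then
\begin{equation}\label{Eq:Witness}
J(f(b))=J(a_j),\qquad \varphi^{f(b)}=\varphi^{a_j},\qquad \Sigma/H\supseteq\Sigma/H_j,
\end{equation}
the last by (iii). By (i), Lemma~\ref{Lem:Glue} applies to $f$, the $\pi_j$ and the $\tau_j$. Let $\sigma$ be the substitution it provides.

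Let $(b,u)$ be a point of a chain $H\oplus K\models\Sigma$, with $b\neq\one$ in the positive case. If $b$ has none of the patterns $\pi_j$, then $\varphi(\sigma(b,u))=\varphi(f(b))=1$. If $b$ has pattern $\pi_j$, then $K\models\Sigma/H_j$ by \eqref{Eq:Quotient} and \eqref{Eq:Witness}, and $\varphi(\sigma(b,u))=\varphi^{a_j}(\tau_j(u))=1$. Hence $\sigma$ is a $\Sigma$-unifier of $\varphi$.

Finally, extend $u_j$ by entries $1$ to a point of $K_j^{J(b_j)}$. We have $b_j\neq\one$ and $H_j\oplus K_j\models\Sigma$, and $\psi_j$ is smaller than $1$ at $\sigma(b_j,u_j)=(a_j,\tau_j(u_j))$. So $\sigma$ is not a $\Sigma$-unifier of $\psi_j$.
\end{proof}

\begin{example}
Consider the rule $x\to x^2\,/\,x\vee\neg x$. It fails in $\Luk_1\oplus\Luk_1$, so it is not derivable in BL. Here $P_\varphi=\{0,1\}$, and no first move is final. After a move with $a=0$ no variable is left. After a move with $a=1$ we are in the positive case, where for $\Sigma=\emptyset$ only the point $1$ is attainable. Hence the rule is admissible in BL. In G\"odel logic $\Luk_1$ is isolated, and $(\Luk_1,1),(\Luk_1,0)$ is a refutation.
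\end{example}

\subsection{Decidability and complexity}

Admissibility is unchanged if we name subterms by new variables and add the defining equivalences to the premises. Hence sharing repeated subterms, or taking $\wedge$ and $\vee$ as primitive, does not affect the complexity statements in our main result.

\begin{theorem}\label{Thm:Main}
There is an algorithm that, given a finite set $\Sigma$ of terms and a rule, decides whether the rule is admissible in $L=\mathrm{BL}+\Sigma$. For each fixed consistent $L$ of this form, admissibility is
\begin{itemize}
\item[(a)] PSPACE-complete, if $[0,1]\models\Sigma$ or $\Luk_1\oplus[0,1]\models\Sigma$;
\item[(b)] coNP-complete, otherwise.
\end{itemize}
The lower bounds hold for single-conclusion rules. In particular, admissibility in $\mathrm{BL}$ is PSPACE-complete.
\end{theorem}

\begin{proof}
The first part of the proof gives the algorithm and the upper bounds, and the second gives the lower bounds.

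\medskip
\noindent{\bf Part 1.} Let $\Sigma^*$ be the finite set of terms obtained from members of $\Sigma$ by replacing some (possibly no) subterms by $1$. Every position reached from $(\Sigma,\varphi,\psi_j)$ has the form $(\Sigma',\varphi',\psi')$, where $\Sigma'\subseteq\Sigma^*$ and $\varphi',\psi'$ are obtained in the same way from $\varphi,\psi_j$. So there are finitely many such positions, each of linear size when $\Sigma$ is fixed. Let $\mathcal X$ consist of the sign cells of the individual members of $\Sigma^*$, and compute $D$, $N$ and the list of test chains.

\smallskip
\noindent{\it Step} (A): \emph{finitely many moves suffice.} Whether $H\models\Sigma'$, and the set $\Sigma'/H$, depend only on which members of $\mathcal X$ are met by $H$. Whether a move $(H,a)$ is final, the set $J(a)$, and the residuals at $a$ depend only on the sign cell $X$ of $\varphi',\psi'$ that contains $a$. The polyhedron $P=P_{\varphi'}$ is a union of closures of sign cells. By Lemma~\ref{Lem:Sharp}, so are $P^\sharp$ and its components. Thus the conditions of Theorem~\ref{Thm:Attain} depend only on $X$ and, when $\Sigma'$ is not full, on whether $H$ is isolated. In the latter case $H$ is small by \eqref{Eq:Large}. By Lemma~\ref{Lem:Test}, we can therefore replace $H$ by a test chain $H'$, and $a$ by a tuple from $H'$ lying in $X$, without affecting attainability or the outcome of the move. The same applies to each member of an attainable family. We may thus describe a move by a test chain and a sign cell that it meets.

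Using Lemma~\ref{Lem:Meet}, we tabulate for each $\Sigma'\subseteq\Sigma^*$ whether it is full, which test chains $H$ satisfy it, which of them are isolated, and the sets $\Sigma'/H$. This table depends only on $\Sigma$.

\smallskip
\noindent{\it Step} (B): \emph{checking a move.} Linear programming and the Hermite normal form allow us, in polynomial time, to test whether a sign vector defines a cell $X$, to test whether the closures of two cells intersect, and to compute $e(X)$ \cite{Sc}. For fixed $\Sigma$, each of the following conditions is then in NP:
\begin{itemize}
\item a given test chain meets $X$ (use Lemma~\ref{Lem:Meet}, guessing a point of denominator less than $N$ if the chain is small);
\item $P$ contains a base point;
\item $X\subseteq P$;
\item $X\subseteq P^\sharp$ (guess a sign cell $Y\subseteq P$ with $e(Y)=1$ and $X\subseteq\cl Y$).
\end{itemize}
This covers Theorem~\ref{Thm:Attain}(b). For Theorem~\ref{Thm:Attain}(a) we search for a path, as in \cite{Je10}. The cell $X$ lies in the component of $P^\sharp$ containing a base point $z$ if and only if there are sign cells $Y_0,\dots,Y_r\subseteq P$ with
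\[
e(Y_i)=1,\qquad z\in\cl Y_0,\qquad \cl Y_i\cap\cl Y_{i+1}\neq\emptyset,\qquad X\subseteq\cl Y_r.
\]
These cells can be guessed one at a time in polynomial space.

\smallskip
\noindent{\it Step} (C): \emph{the algorithm.} Condition (b) of Theorem~\ref{Thm:Criterion} is now a finite search, effective in $\Sigma$ and the rule. For fixed $\Sigma$, guess a base point $z\in P_\varphi$ and then, for each $j$, guess a refutation of $(\Sigma,\varphi,\psi_j)$ move by move. If $\Sigma$ is full, require every first move to lie in the component of $z$. Only $z$, $j$ and the current position and move have to be stored. By Savitch's theorem, admissibility is in PSPACE.

Assume the hypothesis of (b). Then $\Sigma$ is not full. Nor is any set reached from it by moves in chains $H_0,\dots,H_r$: otherwise $H_0\oplus\dots\oplus H_r\oplus[0,1]$ would satisfy $\Sigma$ by \eqref{Eq:Quotient}, and so would its subalgebra $\Luk_1\oplus[0,1]$. Hence every move is checked in NP. From a positive position, a non-final move with $a\neq\one$ reduces the number of variables, while a move with $a=\one$ changes only $\Sigma'$, for which there is a fixed number of possibilities. So a refutation that repeats no position has linear length, and non-admissibility is in NP.

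\medskip
\noindent{\bf Part 2.} As $L$ is consistent, $\Luk_1\models\Sigma$. The rule $\varphi/0$ is admissible if and only if $\varphi$ has no unifier, that is, if and only if $\varphi$ is classically unsatisfiable. This gives coNP-hardness.

Suppose $[0,1]\models\Sigma$. By \eqref{Eq:Residual}, $(\neg\neg t)(a,u)=t(a)$. So $\neg\neg t$ is a theorem of $L$ if and only if $[0,1]\models t$, which is the Glivenko theorem of \cite{CT}. Hence $\varphi/\psi$ is admissible in \L ukasiewicz logic if and only if $\neg\neg\varphi/\neg\neg\psi$ is admissible in $L$, and Theorem~\ref{Thm:Jerabek} gives PSPACE-hardness.

Suppose finally that $\Sigma$ is not full but $\Luk_1\oplus[0,1]\models\Sigma$. Fix rationals $0<t_0<t_1<1/N$ and a term $\theta(z)$ with $P_\theta=[0,1]\setminus(t_0,t_1)$. Then $\theta$ holds in every small chain. Given $\varphi,\psi$ in the variables $I$, take new variables $y,z$ and put
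\[
\varphi'=y\vee\Bigl(\varphi\wedge\Bigl(\neg y\vee\bigwedge_{x\in I}(x\vee\neg x)\Bigr)\Bigr),\qquad
\psi'=y\vee\psi\vee\theta(z).
\]
Using Lemma~\ref{Lem:Positive}, replace both by $0$-free terms. Let $V=P_\varphi\cap\{0,1\}^I$, and let $P^*$ be the union of the components of $P_\varphi^\sharp$ that meet $V$. By Lemma~\ref{Lem:Sharp}, the component of $\one$ in $P_{\varphi'}^\sharp$ is
\[
R=\bigl(([0,1]^I\times\{1\})\cup(V\times[0,1])\cup(P^*\times\{0\})\bigr)\times[0,1].
\]
Thus $\psi'<1$ somewhere on $R$ if and only if $\psi<1$ somewhere on $P^*$. By Theorem~\ref{Thm:Jerabek}, this means that $\varphi/\psi$ is not admissible in \L ukasiewicz logic. Let $\chi=\overline{\psi'}$ be defined by \eqref{Eq:Bar}, with $m$ the product of all the variables. It agrees with $\psi'$ on Wajsberg chains. It remains to show that $(\Sigma,\varphi',\chi)$ has a refutation if and only if $\psi'<1$ somewhere on $R$.

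If $\psi'(a)<1$ with $a\in R$, then $(\Luk_1,\one),([0,1],a)$ is a refutation, because $\Sigma/\Luk_1$ is full. Conversely, take any refutation. Moves at the point $\one$ are not final and leave $\varphi'$ and $\chi$ unchanged. Let $(H,a)$ be the first move with $a\neq\one$. If $\psi'(a)=1$, then the antecedent of $\chi$ has value $m(a)<1$, so $\chi^a$ is the term $1$ and no later move can be final. Hence $\psi'(a)<1$. Then $\theta(a_z)<1$, so $H$ is large, and the current set of axioms is full by \eqref{Eq:Large}. Since $\Sigma$ is not full, the current position is positive. Theorem~\ref{Thm:Attain}(a) now gives $a\in R$.
\end{proof}

Every continuous t-norm is an ordinal sum of \L ukasiewicz, G\"odel and product t-norms, and its logic is a finitely axiomatisable extension of BL \cite{EGM}.

\begin{corollary}\label{Cor:tnorm}
Admissibility in the logic of a continuous t-norm is PSPACE-complete if the t-norm has a \L ukasiewicz summand, and coNP-complete otherwise.
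\end{corollary}

\begin{proof}
A \L ukasiewicz summand yields a subalgebra isomorphic to $[0,1]$ or to $\Luk_1\oplus[0,1]$. If there is no such summand, the term $(x^2\to x^3)\to(x\to x^2)$ is valid, and it fails in both of these chains at $x=1/2$.
\end{proof}

The next result is an analogue of Chagrov's theorem for modal logics \cite{Ch}.

\begin{theorem}\label{Thm:Sharp}
There is a decidable extension of $\mathrm{BL}$ in which admissibility of single-conclusion rules is undecidable.
\end{theorem}

\begin{proof}
Enumerate the primes effectively and without repetition as $p_n$ and $q_{n,t}$, for $n,t\in\mathbb N$. Put $A_n=\Gamma(\frac1{p_n}\Z+\sqrt2\,\Z,1)$. Let $L$ be the set of terms valid in the following chains:
\begin{itemize}
\item[(i)] $A_n\oplus[0,1]$, for every $n$;
\item[(ii)] $\Luk_{p_nq_{n,t}}\oplus\Luk_1$, whenever the $n$th Turing machine halts after exactly $t$ steps.
\end{itemize}
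To decide whether $\alpha\in L$, compute $D$ and $N$ for the sign cells $X$ of $\alpha$. By Lemma~\ref{Lem:Meet}, $A_n$ meets $X$ if and only if $e(X)\mid p_n$. By \eqref{Eq:Quotient}, the validity of $\alpha$ in a chain (i) is therefore decidable, and the answer is the same for all $p_n>D$. If $q_{n,t}>\max(D,N)$, then $\Luk_{p_nq_{n,t}}$ meets the same cells $X$ as $A_n$, so validity in the chain (ii) follows from validity in $A_n\oplus[0,1]$. The remaining chains (ii) form a computable finite list of finite algebras. Hence $L$ is decidable.

For a prime $p$, compute a term $\theta_p$ with $P_{\theta_p}=\{1/p\}$. Consider the rule
\[
\neg\neg y,\ y\to y^2\ \big/\ \neg\neg\theta_{p_n}(x)\to y.
\]
Suppose the $n$th machine does not halt. Let $\sigma$ unify the premises, and let $(b,u)$ be a point of one of the listed chains $H\oplus K$. The first premise gives $\sigma_y(b)=1$. If $1/p_n\notin H$, the antecedent of the conclusion takes a value in $H\setminus\{1\}$, so the conclusion holds. If $1/p_n\in H$, the chain is $A_n\oplus[0,1]$. Then $(\sigma_y)^b$ is a continuous function on a cube, with values in $\{0,1\}$ by the second premise, and with value $1$ at $\one$. So it is constantly $1$, and again the conclusion holds. The rule is admissible.

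Suppose the machine halts after $t$ steps, and put $q=q_{n,t}$. Substitute $\neg\neg\theta_q(z)\to(\neg\neg y\to y)$ for $y$. This term takes its values in the upper component of $\Luk_{p_nq}\oplus\Luk_1$, and equals $1$ in all other listed chains. So the premises are unified. The conclusion fails when $x=1/p_n$, $z=1/q$ and $y$ is the least element of the upper component. Thus the rule is admissible if and only if the machine does not halt.
\end{proof}

\section{Finitely generated projective BL-algebras}

Let $F(I)/\varphi$ be the BL-algebra presented by the generators $I$ and the relation $\varphi=1$. A finitely generated projective BL-algebra is a retract of a finitely generated free one, so it has such a presentation.

The \emph{layers} of $\varphi$ are defined recursively. They are the polyhedron $P_\varphi\subseteq[0,1]^I$ and the layers of the residuals $\varphi^a$, for $a\in P_\varphi$, where $a=\one$ is omitted in the positive case. Each $\varphi^a$ is taken in the positive case and in the variables $J(a)$. After the first step the number of variables decreases, so there are finitely many layers, and they can be computed from the sign cells.

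\begin{theorem}\label{Thm:Projective}
The BL-algebra $F(I)/\varphi$ is projective if and only if every layer of $\varphi$
\begin{itemize}
\item[(i)] is contractible,
\item[(ii)] contains a vertex of its cube, and
\item[(iii)] has a strongly regular triangulation.
\end{itemize}
\end{theorem}

\begin{proof}
Call an $\emptyset$-unifier $\sigma$ of $\varphi$, from $I$ to $I$, \emph{projective} if $\sigma(v)=v$ for every tuple $v$ from a chain with $\varphi(v)=1$. The algebra $F(I)/\varphi$ is projective if and only if the quotient map $F(I)\to F(I)/\varphi$ splits. Since the algebra is a subdirect product of chains, this means that $\varphi$ has a projective unifier (cf.\ \cite{Gh}). By Theorem~\ref{Thm:Cabrer} it suffices to prove, in both the bounded and the positive case, that $\varphi$ has a projective unifier if and only if all its layers are $\Z$-retracts. We use induction along the definition of layers.

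A projective unifier $\sigma$ induces a $\Z$-map retracting $[0,1]^I$ onto $P_\varphi$. Let $a\in P_\varphi$, and let $\tau$ consist of the residuals $(\sigma_x)^a$, $x\in J(a)$. In every chain $[0,1]\oplus K$ we have $\sigma(a,u)=(a,\tau(u))$ and $\varphi(a,u)=\varphi^a(u)$. So $\tau$ is a projective unifier of $\varphi^a$, and the layers of $\varphi^a$ are $\Z$-retracts by induction.

Conversely, let the substitution $f$ induce a retraction onto $P_\varphi$. In the positive case $\one\in P_\varphi$, so $f$ can be taken $0$-free. Let $T$ consist of $I$, the terms $f_x$ and the subterms of $\varphi$. Choose representatives $a_1,\dots,a_r$ of the $T$-patterns of the points of $P_\varphi$, omitting $\one$ in the positive case. By induction, each $\varphi^{a_j}$ has a projective unifier $\tau_j$. Let $\sigma$ be given by Lemma~\ref{Lem:Glue}, and consider a point $(b,u)$, with $b\neq\one$ in the positive case. If $\varphi(b)<1$, then $\sigma(b,u)=(f(b),\one)$, where $\varphi$ has value $1$. If $\varphi(b)=1$, then $b$ has the pattern of some $a_j$, and $\sigma(b,u)=(b,\tau_j(u))$. At this point $\varphi$ has value $\varphi^{a_j}(\tau_j(u))=1$. If moreover $\varphi(b,u)=1$, then $\varphi^{a_j}(u)=1$, whence $\tau_j(u)=u$. Thus $\sigma$ is a projective unifier of $\varphi$.
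\end{proof}

\end{document}
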